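\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{known}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Faber's theorem on general plane sets]
{Faber's divergence theorem on general plane sets and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite compact set in the complex plane, and let $\Lambda_n(K)$ be the infimum of the Lebesgue constants of polynomial interpolation at $n+1$ points of $K$. Faber proved in 1914 that $\Lambda_n(K)\to\infty$ when $K$ is a segment, so that no choice of nodes gives convergence for all continuous functions. Lozinski and Kharshiladze extended this to arbitrary polynomial projections.

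We prove that Faber's theorem holds on every compact set of positive analytic capacity. We also prove the theorem of Lozinski and Kharshiladze on every continuum: each projection onto the polynomials of degree at most $n$ has norm at least $c\log n$, where $c>0$ is an absolute constant. No regularity of the boundary is assumed. The proofs use the weak type inequality for the Cauchy transform and a bounded modification of the Faber operator. The applications include the divergence of Faber and orthogonal expansions, and Privalov's lower bound for the degrees in a polynomial basis, on all continua.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $K$ be an infinite compact subset of $\C$, let $\Omega$ be the component of $\overline{\C}\setminus K$ that contains $\infty$, and put $\Gamma:=\partial\Omega\subset K$. We write $\PP_n$ for the space of polynomials of degree at most $n$, with the uniform norm $\|\cdot\|_K$, and $P(K)$ for the closure of the polynomials in $C(K)$. If $\C\setminus K$ is connected, then by Mergelyan's theorem $P(K)$ consists of all continuous functions on $K$ that are analytic in its interior.

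A set $Z=\{z_0,\dots,z_n\}\subset K$ of distinct nodes has the nodal polynomial $\omega(z):=\prod_j(z-z_j)$ and the \emph{Lebesgue function}
\begin{equation}\label{eq:lebfun}
\lambda_Z(z):=\sum_{j=0}^n\left|\frac{\omega(z)}{\omega'(z_j)(z-z_j)}\right|.
\end{equation}
The \emph{Lebesgue constant} $\|\lambda_Z\|_K$ is the norm on $C(K)$ of Lagrange interpolation at $Z$. We set
$$
\Lambda_n(K):=\inf\{\|\lambda_Z\|_K:\ Z\subset K,\ \#Z=n+1\}.
$$

The \emph{analytic capacity} $\gamma(K)$ is the supremum of $|f'(\infty)|$ over the functions $f$ analytic in $\Omega$ with $|f|\le1$. It is positive exactly when $\Omega$ carries a non-constant bounded analytic function. A \emph{continuum} is a compact connected set with more than one point. The letters $c$ and $C$, with or without indices, denote positive absolute constants.

On a segment, $\Lambda_n$ tends to infinity, and so do the norms of all projections onto $\PP_n$. This paper concerns the problem of whether these two classical facts survive on plane sets with no regularity at all. We prove three theorems. The first one deals with interpolation.

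\begin{theorem}\label{thm:faber}
Assume that $\gamma(K)>0$. Then $\Lambda_n(K)\to\infty$ as $n\to\infty$.
\end{theorem}

The hypothesis is satisfied whenever $K$ contains a continuum, and also by many Cantor sets; see Section~\ref{sec:app-lagrange}.

For connected sets we obtain the rate of growth, and we can allow operators much more general than interpolation. For integers $0\le m<n$, let $\Theta_{n,m}(K)$ be the infimum of the norms of the linear operators
\begin{equation}\label{eq:class}
L:\PP_{2n}\to\PP_n\quad\text{with}\quad\dim\,(I-L)(\PP_n)\le m.
\end{equation}
The case $m=0$ is that of projections onto $\PP_n$. By restriction, a lower bound for $\Theta_{n,m}(K)$ applies also to operators defined on $P(K)$ or on $C(K)$.

\begin{theorem}\label{thm:proj}
Assume that $K$ is a continuum. Then, for $0\le m<n$,
\begin{equation}\label{eq:proj}
c_1\log\frac{2n}{m+1}\le\Theta_{n,m}(K)\le C_1\log\frac{2n}{m+1}.
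\end{equation}
In particular, every projection of $P(K)$ onto $\PP_n$ has norm at least $c_1\log 2n$, and $\Lambda_n(K)\ge c_1\log 2n$.
\end{theorem}

The Lebesgue function of a projection $P:\PP_{2n}\to\PP_n$ is
$$
\lambda_P(z):=\sup\{|Pf(z)|:\ f\in\PP_{2n},\ \|f\|_K\le1\}.
$$
Its maximum on $K$ is $\|P\|$. The third theorem says that the maximum can be replaced by the geometric mean with respect to the equilibrium measure $\mu_K$ of $K$.

\begin{theorem}\label{thm:mean}
Assume that $K$ is a continuum and that $P$ is a projection of $\PP_{2n}$ onto $\PP_n$, $n\ge1$. Then
\begin{equation}\label{eq:mean}
\exp\left(\int\log\lambda_P\,d\mu_K\right)\ge c_2\log 2n.
\end{equation}
\end{theorem}

We now describe the earlier work. The subject begins with the following result.

\begin{known}[Faber \cite{Fa}; Lozinski and Kharshiladze, see {\cite[Ch.~6]{Ch}}]
We have $\Lambda_n([-1,1])\ge c\log n$. More generally, every projection of $C([-1,1])$ onto $\PP_n$ has norm at least $c\log n$.
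\end{known}

Erd\H{o}s and Szabados \cite{ES} obtained the same order for the integral of $\lambda_Z$ over a subinterval, and Tao \cite{Ta} has recently proved local bounds with the sharp constants. Privalov \cite{Pr87,Pr90} solved Ul'yanov's problem \cite{Ul} on the least possible degrees in a polynomial basis, for the segment and the periodic case. For general subsets of the line, the almost everywhere divergence theorem of Erd\H{o}s and V\'ertesi has the following consequence.

\begin{known}[Erd\H{o}s and V\'ertesi \cite{EV}; see {\cite[\S2]{BDP}}]
If $K\subset\mathbb{R}$ has positive length, then the sequence $\Lambda_n(K)$ is unbounded.
\end{known}

On the line, positive length is the same as positive analytic capacity, so Theorem~\ref{thm:faber} extends this statement to the plane. Some hypothesis on the size of $K$ is needed, since Korovkin constructed a perfect set for which $\Lambda_n(K)$ is bounded along a subsequence. The condition $\gamma(K)>0$ is not necessary, however, because there are countable sets with $\Lambda_n(K)\to\infty$. Both examples are discussed in \cite{BDP}; see also \cite{GP} for real Cantor sets.

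In the complex domain, Al'per \cite{Al} proved divergence in the disk algebra for arbitrary nodes on the circle; see also O'Hara \cite{OH}. Berman \cite{Be} studied linear polynomial operations in complex domains by means of Faber polynomials. A direct transfer of the classical argument by Faber polynomials requires a bound for the Faber operator. Such a bound holds for curves of bounded rotation \cite{KP}, but it can fail even for quasiconformal curves \cite{Ga}. There are also recent lower bounds for special nodes, namely Fej\'er points on an arc with a corner \cite{CZ} and Leja points on general compact sets \cite{Po}. We have found no earlier proof of Faber's theorem for an arbitrary Jordan arc, nor of the theorem of Lozinski and Kharshiladze in $P(K)$ for an arbitrary closed Jordan domain $K$.

Section~\ref{sec:prelim} collects the auxiliary statements, arranged according to the hypothesis on $K$. Section~\ref{sec:faberop} presents the modified Faber operator, on which Theorems~\ref{thm:proj} and~\ref{thm:mean} depend. These statements are proved in Sections~\ref{sec:proofs-general} and~\ref{sec:proofs-continua}, and the three theorems are deduced from them in Section~\ref{sec:proofs-main}. Section~\ref{sec:appl} gives applications.

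\section{Preliminary results}\label{sec:prelim}

The Cauchy transform of a finite complex measure $\sigma$ and the energy of a finite positive measure $\mu$ are
$$
\widehat\sigma(z):=\int\frac{d\sigma(\zeta)}{z-\zeta},\qquad
\mathcal{E}(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}.
$$
We write $\|\sigma\|$ for the total variation. If $B$ is a closed disk, $2B$ is the concentric open disk of twice the radius. The unit disk and the unit circle are $\D$ and $\T$.

\subsection{Results for arbitrary compact sets}
With a set of nodes $Z$ we associate the measures
$$
\sigma_Z:=\sum_{j=0}^n\frac{\delta_{z_j}}{\omega'(z_j)},\qquad\tau:=|\sigma_Z|.
$$
For $x\notin Z$, Lagrange's formula and \eqref{eq:lebfun} become
\begin{equation}\label{eq:bary}
\frac{p(x)}{\omega(x)}=\int\frac{p(z)\,d\sigma_Z(z)}{x-z}\quad(p\in\PP_n),\qquad
\lambda_Z(x)=|\omega(x)|\int\frac{d\tau(z)}{|x-z|}.
\end{equation}
In particular $\widehat{\sigma_Z}=1/\omega$. When the Lebesgue constants stay bounded, this identity can be localized.

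\begin{lemma}\label{lem:local}
Assume that $\liminf_n\Lambda_n(K)<M<\infty$, and let $\mathcal{B}$ be a finite family of closed disks. Then there is a set of nodes $Z\subset K$ with $\|\lambda_Z\|_K\le M$ and with the following property. For each $B\in\mathcal{B}$ there is a measure $\sigma_B$ such that $|\sigma_B|\le2\tau|_{2B}$ and
\begin{equation}\label{eq:local}
|\widehat{\sigma_B}(x)|\ge\frac1{2|\omega(x)|},\qquad x\in(B\cap\Gamma)\setminus Z.
\end{equation}
\end{lemma}

Using disks of one small radius, we shall deduce the next lemma.

\begin{lemma}\label{lem:infinite}
Assume that $\liminf_n\Lambda_n(K)<\infty$. Then $\mathcal{E}(\mu)=\infty$ for every non-zero finite positive measure $\mu$ on $\Gamma$.
\end{lemma}

\subsection{Results for sets of positive analytic capacity}
We say that a finite positive measure $\mu$ is \emph{of weak type} if it has no atoms and there is $A<\infty$ such that
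\begin{equation}\label{eq:weak}
\mu\{x:|\widehat\sigma(x)|\ge t\}\le A\,\frac{\|\sigma\|}{t},\qquad t>0,
\end{equation}
for every complex measure $\sigma$ with finite support. Analytic capacity enters our argument only through the following theorem.

\begin{known}[Tolsa \cite{To03}; Nazarov, Treil and Volberg \cite{NTV}]
Every compact set of positive analytic capacity supports a non-zero measure of weak type.
\end{known}

Indeed, by \cite{To03} such a set supports a non-zero measure $\mu$ of linear growth whose truncated Cauchy operators are uniformly bounded on $L^2(\mu)$. By \cite{NTV}, the truncated Cauchy transforms are then uniformly bounded from the finite measures to $L^{1,\infty}(\mu)$. Letting the truncation parameter tend to zero gives \eqref{eq:weak}. Both results are also in \cite[Chs.~2, 4 and~6]{To14}.

Lemma~\ref{lem:local}, now with disks of many different radii, leads to a conclusion opposite to that of Lemma~\ref{lem:infinite}.

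\begin{lemma}\label{lem:finite}
Assume that $\liminf_n\Lambda_n(K)<\infty$. Then $\mathcal{E}(\mu)<\infty$ for every measure $\mu$ of weak type on $\Gamma$.
\end{lemma}

\subsection{Results for continua}\label{sec:prelim-continua}
Let $K$ be a continuum. Replacing $K$ by $\overline{\C}\setminus\Omega$ changes neither the norms of polynomials nor $\mu_K$, so we assume that $K=\overline{\C}\setminus\Omega$. Let $\Phi$ be the conformal map of $\Omega$ onto $\Delta:=\{|w|>1\}\cup\{\infty\}$ with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and let $\Psi:=\Phi^{-1}$. The radial limit $\Psi(e^{it})$ exists and belongs to $\Gamma$ for almost every $t$, and $\mu_K$ is the image of $dt/2\pi$ under $t\mapsto\Psi(e^{it})$.

The Faber polynomial $F_k$ is the polynomial of degree $k$ for which
\begin{equation}\label{eq:faberpol}
F_k(\Psi(w))=w^k+O(1/w),\qquad w\to\infty.
\end{equation}
The \emph{Faber operator} $T$ is the linear map on polynomials given by $T(w^k):=F_k$.

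Fix $n\ge1$ and consider the two analytic Jordan curves
$$
\Gamma_1:=\{z:|\Phi(z)|=r\},\quad\Gamma_2:=\{z:|\Phi(z)|=R\},\qquad r:=e^{1/n},\quad R:=e^{7/n}.
$$
The spaces $L^1(\Gamma_1)$ and $L^1(\Gamma_2)$ are taken with respect to arclength. By Cauchy's formula, for every polynomial $g$,
\begin{equation}\label{eq:faberop}
Tg(\zeta)=\frac1{2\pi i}\int_{\Gamma_1}\frac{g(\Phi(z))}{z-\zeta}\,dz,\qquad\zeta\in K.
\end{equation}
Let $D$ be the interior of $\Gamma_2$. For $a\in D$, let $\varphi_a$ be a conformal map of $D$ onto $\D$ with $\varphi_a(a)=0$. It extends conformally across $\Gamma_2$. The curve $\Gamma_1$ may be very long, but its images under these maps are not.

\begin{lemma}\label{lem:length}
For $a\in D$ and $\zeta\in K$,
\begin{equation}\label{eq:length}
\int_{\Gamma_1}|\varphi_a'(z)|\,|dz|\le24\pi,\qquad
\int_{\Gamma_1}\left|\frac{\varphi_\zeta'(z)}{\varphi_\zeta(z)}\right||dz|\le24\pi.
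\end{equation}
\end{lemma}

The next lemma provides linear operators that continue analytic functions from each of the two curves to the other.

\begin{lemma}\label{lem:transfer}
\textup{(i)} There is a linear operator $J:L^1(\Gamma_2)\to L^1(\Gamma_1)$, with $\|J\|\le12e^2$, such that $J(h|_{\Gamma_2})=h|_{\Gamma_1}$ for every $h$ analytic in a neighbourhood of $\overline D$.

\textup{(ii)} There is a linear operator $S:L^1(\Gamma_1)\to L^1(\Gamma_2)$, with $\|S\|\le e^{-6}$, such that $S(h|_{\Gamma_1})=h|_{\Gamma_2}$ for every $h$ analytic in $\Omega$ with $h(z)=O(z^{-n-1})$ at infinity.
\end{lemma}

We shall test operators on rotations of a single polynomial. Given $s(w)=\sum_{|j|\le n}s_jw^j$, put
\begin{equation}\label{eq:gt}
g_t(w):=(e^{-it}w)^n\,s(e^{-it}w),\qquad t\in\mathbb{R}.
\end{equation}
These are polynomials of degree at most $2n$. The following is a form of the averaging identity of Marcinkiewicz and Berman; cf.\ \cite[Ch.~6]{Ch} and \cite{Be}.

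\begin{lemma}\label{lem:average}
Let $P$ be a projection of $\PP_{2n}$ onto $\PP_n$. There is a bounded analytic function $H$ in $\Delta$ such that
\begin{equation}\label{eq:average}
H(\infty)=\sum_{j=1}^ns_j,\qquad H(e^{it})=\big[(I-P)Tg_t\big](\Psi(e^{it}))\quad\text{for a.e. }t.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_j:=(I-P)F_{n+j}$. Then $Q_j=0$ for $-n\le j\le0$. For $1\le j\le n$ we have $Q_j-F_{n+j}\in\PP_n$, so by \eqref{eq:faberpol} the function $w^{-n-j}Q_j(\Psi(w))$ is bounded and analytic in $\Delta$ and equals $1$ at infinity. Take $H(w):=\sum_{j=1}^ns_jw^{-n-j}Q_j(\Psi(w))$.
\end{proof}

Our choice of $s$ is a smoothed version of the classical polynomials of Fej\'er.

\begin{lemma}\label{lem:test}
For integers $1\le q\le n$ there is $s(w)=\sum_{|j|\le n}s_jw^j$, with real coefficients, such that
\begin{equation}\label{eq:test}
\|s\|_{\T}\le2\pi,\qquad\frac1{2\pi}\int_0^{2\pi}|s(e^{it})|\,dt\le\frac Cq,\qquad\sum_{j=1}^ns_j\ge\log\frac nq-C.
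\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$, Jackson's kernel provides an even non-negative trigonometric polynomial $\kappa_k$ of degree at most $k$, with mean value $1$ and with $\int_{-\pi}^\pi|t|\kappa_k(t)\,dt\le C/k$; see \cite[Ch.~7]{DL}. Its Fourier coefficients $\kappa_{k,j}$ therefore satisfy $0\le1-\kappa_{k,j}\le C|j|/k$.

Let $v$ be the $2\pi$-periodic function equal to $i(\pi-t)$ on $(0,2\pi)$. Its Fourier series is $\sum_{j\ne0}e^{ijt}/j$. Put $v_k:=\kappa_k*v$, the convolution being taken with respect to $dt/2\pi$. Then $|v_k|\le\pi$. Since $v$ has bounded variation, $\int_0^{2\pi}|v(t-h)-v(t)|\,dt\le C|h|$, and hence $\int_0^{2\pi}|v_k-v|\,dt\le C/k$. The Fourier coefficients of $v_k$ of positive index have the sum $\sum_{j=1}^k\kappa_{k,j}/j=\log k+O(1)$. So $s(e^{it}):=v_n(t)-v_q(t)$ satisfies \eqref{eq:test}.
\end{proof}

\section{A lemma on the Faber operator}\label{sec:faberop}

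If the polynomials $Tg_t$ were uniformly bounded on $K$, Lemmas~\ref{lem:average} and~\ref{lem:test} would give $\|P\|\ge c\log n$ at once. But $T$ need not be bounded, and even $\|F_n\|_K$ can grow like a power of $n$ along a subsequence \cite{Ga}. However, \eqref{eq:average} does not change if elements of $\PP_n$ are added to $Tg_t$. The next lemma shows that this freedom is enough.

\begin{lemma}\label{lem:key}
Let $K$ be a continuum and let $n\ge1$. There is a linear map $U_n$ from polynomials to polynomials such that, for every polynomial $g$,
\begin{equation}\label{eq:key}
U_ng-Tg\in\PP_{n-1},\qquad\|U_ng\|_K\le135\max_{|w|=e^{1/n}}|g(w)|.
\end{equation}
\end{lemma}

The proof is in Section~\ref{sec:proof-key}. The maximum principle, applied to $w^{-2n}g(w)$ in $\Delta$, gives the form that we shall use:
\begin{equation}\label{eq:key2}
\|U_ng\|_K\le C_0\|g\|_{\T}\quad\text{if }\deg g\le2n,\qquad C_0:=135e^2.
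\end{equation}

The lemma amounts to approximating the Cauchy kernel in \eqref{eq:faberop} by a polynomial in $\zeta$, with an error that is bounded in $L^1(\Gamma_1)$. Polynomial approximation of the Cauchy kernel is the basis of the work of Dzyadyk and Belyi, where the error is estimated pointwise; see \cite{ABD}. For $g(w)=w^n$ the lemma concerns monic polynomials of small norm, and there Andrievskii \cite{An} proved an estimate with an additional factor $\log n$. Here we need all $g$, and for Theorem~\ref{thm:proj} we also use the linearity of $U_n$.

Our construction is an alternating procedure in the manner of Schwarz, run between $\Gamma_1$ and $\Gamma_2$ with the operators $J$ and $S$. The first inequality in \eqref{eq:length} is a Carleson measure condition. A related use of level curves, to produce interpolating Blaschke products, appears in Bishop \cite{Bi}. The exponential factor in the definition of $J$ comes from Jones's solution of the $\overline\partial$-equation \cite{Jo}, in the form given to it by Vinogradov \cite{Vi}.

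\section{Proofs for general compact sets}\label{sec:proofs-general}

The statements to be proved are invariant under dilations, so we assume that $\operatorname{diam}K\le1$. For $k\ge0$ put $\rho_k:=2^{-k-3}$. Choose a maximal subset of $\Gamma$ whose points are at mutual distances at least $\rho_k$, and let $\mathcal{B}_k$ be the finite family of closed disks of radius $\rho_k$ centred at these points. The disks of $\mathcal{B}_k$ cover $\Gamma$, and a comparison of areas gives
\begin{equation}\label{eq:overlap}
\sum_{B\in\mathcal{B}_k}\mathbf{1}_{2B}\le25.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:local}}
Put $X:=\overline{\C}\setminus\Omega$, so that $K\subset X$ and $\partial X=\Gamma$. We first show that for every closed disk $B$ there is a polynomial $p_B$ with
\begin{equation}\label{eq:pB}
|p_B|\le2\ \text{ on }X,\qquad|p_B|\ge1\ \text{ on }B\cap\Gamma,\qquad|p_B|\le\frac1{2M}\ \text{ on }X\setminus2B.
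\end{equation}

The complement of $X$ is connected. By the Walsh--Lebesgue theorem \cite[Ch.~II]{Gam}, every real continuous function on $\Gamma$ is therefore a uniform limit of real parts of polynomials. Apply this to $-\operatorname{dist}(\cdot,B)$. By the maximum principle the approximants converge uniformly on $X$. Their limit $u\le0$ is continuous on $X$, harmonic in its interior, and equal to $-\operatorname{dist}(\cdot,B)$ on $\Gamma$.

We claim that $u<0$ on $X\setminus B$. This is clear on $\Gamma$. If $u$ vanishes at a point of a component $V$ of the interior of $X$, then it vanishes on $\overline V$. Since $\partial V\subset\Gamma$, it follows that $\partial V\subset B$, and so $V\subset B$. This proves the claim. Consequently $u$ has a negative upper bound on the compact set $X\setminus2B$, and for large $t>0$ the function $\frac32e^{tu}$ satisfies the three inequalities in \eqref{eq:pB} strictly. Choose a polynomial $p$ with $\operatorname{Re}p$ sufficiently close to $tu$ on $X$. Then a Taylor polynomial of $\frac32e^{p}$ of high degree can serve as $p_B$.

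Now choose $n\ge\max_{B\in\mathcal{B}}\deg p_B$ with $\Lambda_n(K)<M$, and a set $Z\subset K$ of $n+1$ nodes with $\|\lambda_Z\|_K\le M$. Let $\sigma_B$ be the restriction of $p_B\sigma_Z$ to $2B$. Then $|\sigma_B|\le2\tau|_{2B}$. For $x\in(B\cap\Gamma)\setminus Z$, \eqref{eq:bary} and \eqref{eq:pB} give
$$
|\omega(x)\,\widehat{\sigma_B}(x)|\ge|p_B(x)|-\frac{\lambda_Z(x)}{2M}\ge\frac12,
$$
which is \eqref{eq:local}. \qed

\subsection{Proof of Lemma~\ref{lem:infinite}}
Fix $M>\liminf_n\Lambda_n(K)$, and suppose that $\mu\ne0$ has finite energy. Then $\mu$ has no atoms, and
$$
\int_{|x-y|\le2\rho_k}\frac{d\mu(y)}{|x-y|}\to0\qquad(k\to\infty)
$$
for $\mu$-almost every $x$. By Egorov's theorem there are a compact set $E\subset\Gamma$ with $\mu(E)>0$ and numbers $\eta_k\to0$ such that this integral is at most $\eta_k$ for all $x\in E$. It follows that
\begin{equation}\label{eq:smallpot}
\int_{E\cap B}\frac{d\mu(y)}{|z-y|}\le2\eta_k,\qquad z\in\C,\quad B\in\mathcal{B}_k.
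\end{equation}
Indeed, if $x$ is a point of $E\cap B$ nearest to $z$, then $|x-y|\le2|z-y|$ and $|x-y|\le2\rho_k$ for every $y\in E\cap B$.

Fix $k$ and apply Lemma~\ref{lem:local} to $\mathcal{B}_k$. By \eqref{eq:local},
$$
1\le4\|\omega\|_\Gamma\int_{2B}\frac{d\tau(z)}{|y-z|},\qquad y\in(B\cap\Gamma)\setminus Z.
$$
We integrate over $E\cap B$ with respect to $\mu$, use \eqref{eq:smallpot}, and sum over $B\in\mathcal{B}_k$ with the help of \eqref{eq:overlap}. The result is
$$
\mu(E)\le200\,\eta_k\,\|\omega\|_\Gamma\,\|\tau\|.
$$
Evaluate $\lambda_Z$ at a point where $|\omega|$ attains its maximum on $\Gamma$. Since $\operatorname{diam}K\le1$, \eqref{eq:bary} shows that $\|\omega\|_\Gamma\|\tau\|\le M$. Hence $\mu(E)\le200M\eta_k$ for every $k$, which contradicts $\mu(E)>0$. \qed

\subsection{Proof of Lemma~\ref{lem:finite}}
Fix $M>\liminf_n\Lambda_n(K)$ and an integer $N\ge0$, and apply Lemma~\ref{lem:local} to $\mathcal{B}_0\cup\dots\cup\mathcal{B}_N$. Since $\mu(Z)=0$, \eqref{eq:local} and \eqref{eq:weak} give, for each of these disks and each $t>0$,
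\begin{equation}\label{eq:sublevel}
\mu\{y\in B:|\omega(y)|\le t\}\le2At\,\|\sigma_B\|\le4At\,\tau(2B).
\end{equation}

Fix $x\in\Gamma\setminus Z$. For $0\le k\le N$ put
\begin{align*}
Y_k&:=\{y\in\Gamma:\ 2^{-k-1}<|x-y|\le2^{-k},\ |\omega(y)|\le|\omega(x)|\},\\
W_k&:=\{z\in\C:\ 2^{-k-3}<|x-z|\le2^{-k+1}\}.
\end{align*}
If $B\in\mathcal{B}_k$ meets $Y_k$, then $2B\subset W_k$. So \eqref{eq:sublevel}, with $t=|\omega(x)|$, and \eqref{eq:overlap} give $\mu(Y_k)\le100A|\omega(x)|\,\tau(W_k)$. Therefore
$$
\int_{Y_k}\frac{d\mu(y)}{|x-y|}\le2^{k+1}\mu(Y_k)\le400A\,|\omega(x)|\int_{W_k}\frac{d\tau(z)}{|x-z|}.
$$
No point lies in more than four of the sets $W_k$. Summing over $k$ and using \eqref{eq:bary}, we obtain
$$
\int_{|x-y|>2^{-N-1}}\mathbf{1}_{\{|\omega(y)|\le|\omega(x)|\}}\,\frac{d\mu(y)}{|x-y|}\le1600A\,\lambda_Z(x)\le1600AM.
$$

We now remove $\omega$ by exchanging the roles of the two points, a device familiar from the real case \cite{ES,EV}. For any $x$ and $y$, at least one of the inequalities $|\omega(y)|\le|\omega(x)|$ and $|\omega(x)|\le|\omega(y)|$ is true. Integration in $x$ thus gives
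$$
\iint_{|x-y|>2^{-N-1}}\frac{d\mu(x)\,d\mu(y)}{|x-y|}\le3200\,AM\,\|\mu\|.
$$
The nodes no longer appear, and the right-hand side is independent of $N$. The diagonal has product measure zero because $\mu$ has no atoms. Letting $N\to\infty$, we find that $\mathcal{E}(\mu)<\infty$. \qed

\section{Proofs for continua}\label{sec:proofs-continua}

We use the notation of Section~\ref{sec:prelim-continua}.

\subsection{Proof of Lemma~\ref{lem:length}}
Let $G(z,a):=-\log|\varphi_a(z)|$ be the Green function of $D$, and extend $|\Phi|$ to $K$ by the value $1$. The equilibrium potential of $\Gamma_1$ is given by
$$
\frac1{2\pi}\int_0^{2\pi}\log|\Psi(re^{i\theta})-a|\,d\theta=\log\Psi'(\infty)+\log\max\{r,|\Phi(a)|\}.
$$
It follows that, for $a\in D$,
\begin{equation}\label{eq:green}
\frac1{2\pi}\int_0^{2\pi}G(\Psi(re^{i\theta}),a)\,d\theta=\log\frac{R}{\max\{r,|\Phi(a)|\}}\le\frac6n,
\end{equation}
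because the difference of the two sides of the equality is harmonic in $D$ and tends to zero on $\Gamma_2$.

Put $h(\xi):=\varphi_a(\Psi(e^\xi))$ and $\xi_\theta:=1/n+i\theta$. The function $h$ maps the disk $|\xi-\xi_\theta|<1/n$ analytically into $\D$. By the Schwarz--Pick lemma,
$$
|h'(\xi_\theta)|\le n\big(1-|h(\xi_\theta)|^2\big)\le2n\,G(\Psi(re^{i\theta}),a).
$$
If $a\in K$, then $h$ has no zeros in this disk, so $-\log|h|$ is positive and harmonic there. Harnack's inequality for the gradient gives
$$
\left|\frac{h'(\xi_\theta)}{h(\xi_\theta)}\right|\le2n\,G(\Psi(re^{i\theta}),a).
$$
Along $\Gamma_1$ we have $|\varphi_a'(z)||dz|=|h'(\xi_\theta)|\,d\theta$. Both inequalities in \eqref{eq:length} now follow from \eqref{eq:green}. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}
(i) Fix a conformal map $\varphi:D\to\D$ and put $\Sigma:=\varphi(\Gamma_1)$, a compact subset of $\D$. The substitution $h=(f\circ\varphi)\varphi'$ identifies $L^1(\Gamma_2)$ with $L^1(\T)$, and $L^1(\Gamma_1)$ with $L^1(\Sigma)$, isometrically for arclength. It also preserves analyticity on the closed domain. So it suffices to construct $J$ in the disk.

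Let $\nu$ be arclength on $\Sigma$ divided by $24\pi$. The first inequality in \eqref{eq:length}, applied to $\varphi$ followed by an automorphism of $\D$, reads
\begin{equation}\label{eq:carleson}
\int\frac{1-|x|^2}{|1-\overline xy|^2}\,d\nu(y)\le1,\qquad x\in\D.
\end{equation}
For $x\in\Sigma$ define
$$
b_x(\xi):=\int_{|y|\ge|x|}\frac{1+\overline y\xi}{1-\overline y\xi}\,d\nu(y),
$$
which is analytic in a neighbourhood of $\overline{\D}$. The real part of the integrand is $(1-|y|^2|\xi|^2)/|1-\overline y\xi|^2$. For $|y|\ge|x|$ we have $1-|x|^2|y|^2\le2(1-|x|^2)$, and so \eqref{eq:carleson} gives
\begin{equation}\label{eq:bx}
\operatorname{Re}b_x(x)\le2.
\end{equation}
With the Poisson kernel $\mathcal{P}(x,\xi):=(1-|x|^2)/|1-\overline x\xi|^2$, set
$$
Jf(x):=\frac1{2\pi}\int_{\T}f(\xi)\,\mathcal{P}(x,\xi)\,e^{b_x(x)-b_x(\xi)}\,|d\xi|,\qquad x\in\Sigma.
$$
If $f$ is analytic on $\overline{\D}$, Poisson's formula for $fe^{-b_x}$ shows that $Jf(x)=f(x)$.

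To estimate the norm, fix $\xi\in\T$ and let $d\nu_\xi(y):=\mathcal{P}(y,\xi)\,d\nu(y)$. Then
$$
\beta(x):=\operatorname{Re}b_x(\xi)=\nu_\xi\{y:|y|\ge|x|\}.
$$
The set $\{\beta\le t\}$ is the union of the nested sets $\{y\in\Sigma:|y|\ge|x|\}$ with $\beta(x)\le t$, so $\nu_\xi\{\beta\le t\}\le t$. Hence
$$
\int\mathcal{P}(x,\xi)\,|e^{-b_x(\xi)}|\,d\nu(x)=\int e^{-\beta}\,d\nu_\xi=\int_0^\infty e^{-t}\,\nu_\xi\{\beta\le t\}\,dt\le1.
$$
Together with \eqref{eq:bx} and Fubini's theorem, this yields
$$
\|Jf\|_{L^1(\Sigma)}=24\pi\int|Jf|\,d\nu\le12e^2\,\|f\|_{L^1(\T)}.
$$

(ii) For a function $h$ on the curve $|\Phi|=\rho$, put $h^*(w):=w^{n+1}h(\Psi(w))\Psi'(w)$ for $|w|=\rho$. Then
$$
\int_{|\Phi|=\rho}|h(z)|\,|dz|=\rho^{-n}\int_0^{2\pi}|h^*(\rho e^{i\theta})|\,d\theta.
$$
For $h\in L^1(\Gamma_1)$, define $Sh$ by requiring that $(Sh)^*$ be the restriction to $|w|=R$ of the Poisson integral of $h^*$ for the exterior of the circle $|w|=r$. Poisson integration does not increase the norm in $L^1(d\theta)$, so $\|S\|\le(r/R)^n=e^{-6}$. If $h$ is analytic in $\Omega$ and $h(z)=O(z^{-n-1})$, then $h^*$ is analytic in $\Delta$, including at infinity, and it is reproduced by its Poisson integral. \qed

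\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:proof-key}
For $\zeta\in K$ let $k_\zeta(z):=1/(z-\zeta)$, and put
$$
v_\zeta:=k_\zeta|_{\Gamma_1}-J(k_\zeta|_{\Gamma_2}).
$$
The map $\zeta\mapsto v_\zeta$ is continuous from $K$ to $L^1(\Gamma_1)$. The difference $k_\zeta-\varphi_\zeta'/\varphi_\zeta$ is analytic on $\overline D$, so it is reproduced by $J$. We may therefore replace $k_\zeta$ by $\varphi_\zeta'/\varphi_\zeta$ in the definition of $v_\zeta$. The latter function has norm $2\pi$ in $L^1(\Gamma_2)$ and, by Lemma~\ref{lem:length}, norm at most $24\pi$ in $L^1(\Gamma_1)$. Thus
$$
\|v_\zeta\|_{L^1(\Gamma_1)}\le24\pi(1+e^2).
$$
Lemma~\ref{lem:transfer} gives $\|JS\|\le12e^{-4}<1/4$. Hence $I-JS$ is invertible on $L^1(\Gamma_1)$, and $u_\zeta:=(I-JS)^{-1}v_\zeta$ depends continuously on $\zeta$ and satisfies
\begin{equation}\label{eq:uzeta}
\|u_\zeta\|_{L^1(\Gamma_1)}\le32\pi(1+e^2).
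\end{equation}

For a polynomial $g$ define
\begin{equation}\label{eq:Un}
U_ng(\zeta):=\frac1{2\pi i}\int_{\Gamma_1}g(\Phi(z))\,u_\zeta(z)\,dz,\qquad\zeta\in K.
\end{equation}
This is a continuous function on $K$, and it depends linearly on $g$. The inequality in \eqref{eq:key} follows from \eqref{eq:uzeta}, since $16(1+e^2)<135$.

Let $\sigma$ be a complex measure on $K$ that annihilates $\PP_{n-1}$. Then $\widehat\sigma$ is analytic in $\Omega$ and $\widehat\sigma(z)=O(z^{-n-1})$ at infinity. By Lemma~\ref{lem:transfer}(ii),
$$
\int v_\zeta\,d\sigma(\zeta)=\widehat\sigma|_{\Gamma_1}-J(\widehat\sigma|_{\Gamma_2})=(I-JS)(\widehat\sigma|_{\Gamma_1}),
$$
where the integral is taken in $L^1(\Gamma_1)$. Consequently
$$
\int u_\zeta\,d\sigma(\zeta)=\widehat\sigma|_{\Gamma_1}=\int k_\zeta|_{\Gamma_1}\,d\sigma(\zeta).
$$
Comparing \eqref{eq:Un} with \eqref{eq:faberop}, we see that $\int(U_ng-Tg)\,d\sigma=0$. By the Hahn--Banach theorem, $U_ng-Tg$ agrees on $K$ with an element of $\PP_{n-1}$. Since $K$ is infinite, this identifies $U_ng$ with a unique polynomial, and \eqref{eq:key} is proved. \qed

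\section{Proof of the main theorems}\label{sec:proofs-main}

\begin{proof}[Proof of Theorem~\ref{thm:faber}]
The unbounded component of the complement of $\Gamma$ is $\Omega$, so $\gamma(\Gamma)=\gamma(K)>0$. Hence $\Gamma$ supports a non-zero measure of weak type. If $\liminf_n\Lambda_n(K)$ were finite, this measure would have infinite energy by Lemma~\ref{lem:infinite} and finite energy by Lemma~\ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
\emph{The lower bound.} Let $L$ satisfy \eqref{eq:class}. Since $m<n$, it fixes a non-zero polynomial, so $\|L\|\ge1$. By Auerbach's lemma, $(I-L)(\PP_n)$ has a basis $e_1,\dots,e_d$, $d\le m$, of unit vectors whose coordinate functionals have norm one. Thus
$$
(I-L)p=\sum_{i=1}^d\ell_i(p)\,e_i\quad(p\in\PP_n),\qquad\|\ell_i\|\le2\|L\|.
$$
Extend each $\ell_i$ to $\PP_{2n}$ without increasing its norm. Then $P:=L+\sum_i\ell_i(\cdot)e_i$ is a projection of $\PP_{2n}$ onto $\PP_n$.

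Take $s$ from Lemma~\ref{lem:test} with $q=m+1$, define $g_t$ by \eqref{eq:gt}, and put $f_t:=U_ng_t\in\PP_{2n}$. By \eqref{eq:key} and \eqref{eq:key2},
\begin{equation}\label{eq:ft}
(I-P)f_t=(I-P)Tg_t,\qquad\|f_t\|_K\le2\pi C_0.
\end{equation}
The function $H$ of Lemma~\ref{lem:average} has mean value $H(\infty)$ on $\T$. Using the linearity of $U_n$, we obtain
\begin{equation}\label{eq:split}
\sum_{j=1}^ns_j=\frac1{2\pi}\int_0^{2\pi}\big[(I-L)f_t\big](\Psi(e^{it}))\,dt-\sum_{k=1}^d\ell_k(U_nh_k),
\end{equation}
where
$$
h_k(w):=\frac1{2\pi}\int_0^{2\pi}e_k(\Psi(e^{it}))\,g_t(w)\,dt.
$$
The first term on the right of \eqref{eq:split} has modulus at most $4\pi C_0\|L\|$. Each $h_k$ is a polynomial of degree at most $2n$, and the second inequality in \eqref{eq:test} gives $\|h_k\|_{\T}\le C/(m+1)$. By \eqref{eq:key2} and $d\le m$, the last sum in \eqref{eq:split} has modulus at most $2CC_0\|L\|$. The third inequality in \eqref{eq:test} now yields
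$$
\log\frac n{m+1}-C\le(4\pi+2C)\,C_0\,\|L\|.
$$
As $\|L\|\ge1$, the lower bound in \eqref{eq:proj} follows.

\emph{The upper bound.} Let $(d_k)_{k\in\mathbb{Z}}$ vanish for $k\le n-m$ and for $k\ge2n+m+1$, equal $1$ for $n+1\le k\le2n$, and be linear on the two intervals in between. The modulus of the de la Vall\'ee Poussin kernel $\sum_kd_ke^{ikt}$ is
$$
\frac{|\sin((n+m)t/2)\,\sin((m+1)t/2)|}{(m+1)\sin^2(t/2)}\le C\min\Big\{n,\frac1{|t|},\frac1{(m+1)t^2}\Big\},\qquad|t|\le\pi.
$$
Its $L^1$-norm is therefore at most $C\log(2n/(m+1))$.

Write $p\in\PP_{2n}$ as $\sum_{k=0}^{2n}a_kF_k$. By \eqref{eq:faberpol}, the $a_k$ are the Fourier coefficients of $p(\Psi(e^{it}))$ of index $0,\dots,2n$, and those of higher index vanish. So $g(w):=\sum_{k=0}^{2n}d_ka_kw^k$ is, on $\T$, the convolution of $p\circ\Psi$ with the kernel above, and
$$
\|g\|_{\T}\le C\,\|p\|_K\log\frac{2n}{m+1}.
$$
Define $Lp:=p-U_ng$. Since $p-Tg\in\PP_n$, \eqref{eq:key} shows that $Lp\in\PP_n$. If $p\in\PP_{n-m}$, then $g=0$ and $Lp=p$. Thus $L$ satisfies \eqref{eq:class}, and \eqref{eq:key2} gives the required bound for $\|L\|$.
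\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Since $P1=1$, we have $\lambda_P\ge1$. Take $s$ from Lemma~\ref{lem:test} with $q=1$, and put $f_t:=U_ng_t$. Then \eqref{eq:ft} holds, and so the function $H$ of Lemma~\ref{lem:average} satisfies
$$
|H(e^{it})|\le4\pi C_0\,\lambda_P(\Psi(e^{it}))\quad\text{for a.e. }t.
$$
Jensen's inequality for the bounded analytic function $H$ gives
$$
\log n-C\le|H(\infty)|\le\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|H(e^{it})|\,dt\Big)\le4\pi C_0\exp\Big(\int\log\lambda_P\,d\mu_K\Big).
$$
The last exponential is at least $1$, and \eqref{eq:mean} follows.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Sets with a convergent interpolation process}\label{sec:app-lagrange}
By the Banach--Steinhaus theorem, an array of nodes whose interpolants converge uniformly for all $f\in C(K)$ has bounded Lebesgue constants. A compact set has positive analytic capacity if it contains a continuum, if its Hausdorff dimension exceeds $1$, or if it meets a rectifiable curve in a set of positive length; see \cite{To14}. Theorem~\ref{thm:faber} therefore has the following consequence.

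\begin{corollary}
Suppose that, for some array of nodes in $K$, the Lagrange interpolants of every $f\in C(K)$ converge uniformly on $K$. Then $\gamma(K)=0$. In particular, $K$ is totally disconnected, has Hausdorff dimension at most $1$, and meets every rectifiable curve in a set of length zero.
\end{corollary}

\subsection{Faber series and orthogonal expansions}
Theorem~\ref{thm:proj} and the Banach--Steinhaus theorem give divergence already within $P(K)$.

\begin{corollary}
Let $K$ be a continuum and, for each $n$, let $P_n$ be a bounded projection of $P(K)$ onto $\PP_n$. For every sequence of positive numbers $\varepsilon_n\to0$ there is $f\in P(K)$ such that
$$
\limsup_{n\to\infty}\frac{\|P_nf\|_K}{\varepsilon_n\log n}=\infty.
$$
\end{corollary}

This applies to Lagrange interpolation at any nodes in $K$, and to the partial sums of the Faber series. It also applies to expansions in the orthonormal polynomials of any finite positive measure on $K$ with infinite support. For example, on every bounded Jordan domain there is an analytic function, continuous up to the boundary, whose series in Bergman polynomials does not converge uniformly.

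\subsection{Degrees of polynomial bases}
The next result extends Privalov's lower bound \cite{Pr87} to all continua.

\begin{corollary}
Let $K$ be a continuum, and let the polynomials $p_0,p_1,\dots$ form a Schauder basis of $P(K)$ with basis constant $M$. Then $N_n:=\max_{k\le n}\deg p_k$ satisfies
$$
N_n\ge\big(1+2e^{-M/c_1}\big)\,n-1,\qquad n\ge1.
$$
In particular, $P(K)$ has no basis of polynomials with $\deg p_n=n$ for all $n$.
\end{corollary}

\begin{proof}
By linear independence, $N_n\ge n$. The $n$th partial sum operator has norm at most $M$. It takes values in $\PP_{N_n}$ and fixes a subspace of codimension $N_n-n$ there. Theorem~\ref{thm:proj}, with $(N_n,N_n-n)$ in place of $(n,m)$, gives $N_n-n+1\ge2e^{-M/c_1}N_n\ge2e^{-M/c_1}n$.
\end{proof}

\subsection{Interpolation with additional degrees}
On a segment, convergent interpolation at $n+1$ suitable nodes becomes possible if the degree may be as large as $(1+\varepsilon)n$; see \cite{SV}. For linear processes, an excess of $o(n)$ is insufficient on every continuum.

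\begin{corollary}
Let $K$ be a continuum, $n\ge1$ and $m\ge0$. Let $L:P(K)\to\PP_{n+m}$ be a linear operator such that $Lf=f$ at $n+1$ fixed distinct points of $K$, for all $f$. Then
$$
\|L\|\ge c_1\log\frac{2(n+m)}{m+1}.
$$
\end{corollary}

\begin{proof}
The polynomials in $(I-L)(\PP_{n+m})$ vanish at the nodes, so they form a space of dimension at most $m$. Apply Theorem~\ref{thm:proj} with $n+m$ in place of $n$.
\end{proof}

\subsection{Conditioning of polynomial bases}
Finally, no choice of basis in $\PP_n$ makes the largest coefficient of a polynomial comparable to its norm on a continuum, uniformly in $n$.

\begin{corollary}
Let $K$ be a continuum and $n\ge1$. Suppose that $p_0,\dots,p_n\in\PP_n$ satisfy
$$
\max_k|a_k|\le\Big\|\sum_{k=0}^na_kp_k\Big\|_K\le\kappa\max_k|a_k|
$$
for all complex $a_0,\dots,a_n$. Then $\kappa\ge c_1\log2n$.
\end{corollary}

\begin{proof}
The $p_k$ form a basis of $\PP_n$. Its coefficient functionals extend to functionals $\ell_k$ on $P(K)$ of norm at most $1$. Then $f\mapsto\sum_k\ell_k(f)p_k$ is a projection onto $\PP_n$ of norm at most $\kappa$, and Theorem~\ref{thm:proj} applies.
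\end{proof}

\end{document}
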